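# Stability Theory for a Non-Separable Geometry: Exact Threshold and Dense Instability Windows in the Rotating AdS-Teo Wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a probe scalar field on the rotating AdS-Teo wormhole with a non-separable quadrupolar lapse. Earlier work found no growing mode numerically, in one azimuthal sector and in part of the ergoregion-free range. We treat all azimuthal numbers $m$, all angular channels and all values of the rotation parameter $a$. The spectrum is real and the modes are complete up to an explicit threshold $a_c$, which lies strictly beyond the onset of the ergoregion. Above $a_c$, the rotations that admit a growing mode form an open dense set. This set is nevertheless small: its intersection with $[a_c,a_c+\delta]$ has measure at most $Ce^{-c/\delta}$. The wormhole is therefore mode stable on a nowhere dense set of rotations of positive measure, although no stationary Killing field is everywhere causal there. A Baire-generic rotation above $a_c$ has infinitely many growing modes, whereas almost every rotation has finitely many. The density proof combines continuation to complex rotation with tunnelling estimates and needs no separation of variables.

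## 1. Introduction

An ergoregion allows waves to carry negative energy. In an asymptotically flat spacetime without a horizon, positive energy escapes while negative energy accumulates, and instability follows [1,2]. For anti-de Sitter (AdS) black holes, the horizon acts as the sink. Hawking and Reall observed that an everywhere causal Killing field prevents superradiant growth [3]. When their bound is violated, Kerr-AdS can support growing scalar modes [4], and AdS black holes admit gravitational perturbations of negative canonical energy [5]. Stationary gravitational modes accumulate at the bound [6]. A horizonless AdS spacetime has no sink, so these instability arguments do not apply to it. The resulting uncertainty has been noted for geons [7].

Radhakrishnan, Julius and Cleaver [8] introduced a convenient example, an asymptotically AdS version of Teo's wormhole [9] with throat radius $r_0$, AdS radius $L$ and lapse deformation $\epsilon$. They showed that there is no ergoregion when $|a|<\frac12r_0^2(1-\epsilon/2)$. Within that range they computed the $m=1$ spectrum with up to six channels, observed convergence, and found no complex frequency. They drew no conclusion about faster rotation. A recent study of the spinning Morris–Thorne wormhole likewise stresses that an ergoregion alone does not decide whether growing modes exist [10].

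The mechanism available in a closed system is well known. Two real frequencies whose modes have opposite Klein–Gordon norms can collide and become complex. This is the Schiff–Snyder–Weinberg effect [11], described in general by Krein's theory [12], and it produces the instability bubbles of vortices in trapped condensates [13]. Growth rates that are exponentially small in $m$ are familiar from the WKB analysis of open systems [14]. A collision causes no growth, however, if the coupling between the two modes vanishes. Without separability, lower bounds on tunnelling couplings are delicate. For highly excited resonances they have been obtained under additional assumptions on the state [15].

We ask three questions. How far does the reality of the spectrum extend? How large is the unstable set beyond that point? Does any interval of stable rotations survive there?

Throughout, $r_0,L>0$, $0\le\epsilon\le1$, and the scalar mass satisfies $\mu^2\ge0$. Let $U_m$ be the set of $a\ge0$ for which sector $m$ has a growing mode, and let $U=\bigcup_{m\ge1}U_m$. Symmetry reduces negative $a$ and $m$ to this case.

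For the first question, we identify a threshold $a_c$, given in Equation (6). When $r_0\le L$ and $\epsilon\le1/4$, it equals $\frac12r_0^2(1+r_0/L)$.

**(A)** *For $|a|\le a_c$, every sector has a real discrete spectrum and a complete set of modes. Galerkin truncations have real spectra, which converge monotonically.*

For the second question, we show that instability is weak and rare.

**(B)** *For $a$ in any bounded interval, growth rates in sector $m$ are at most $Ce^{-cm}$, and the part of $U_m$ in that interval has measure at most $Ce^{-cm}$. Moreover, $|U\cap[a_c,a_c+\delta]|\le Ce^{-c/\delta}$ for small $\delta$.*

The third question has a negative answer. This is the main result, and it shows that $a_c$ is sharp.

**(C)** *Every open interval in $(a_c,\infty)$ meets $U_m$ for all sufficiently large $m$. Hence $U$ is open and dense in $(a_c,\infty)$.*

Statement (A) applies the Hawking–Reall idea to this geometry. We know of no earlier result like (B) and (C) for a rotating spacetime. The contrast between Baire and Lebesgue genericity has a precedent in Kehle's work on a different problem, blow-up inside Kerr-AdS black holes [16].

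Section 2 sets up the geometry and the spectral problem. Sections 3, 4 and 5 prove (A), (B) and (C). Section 6 collects the consequences and limitations.

## 2. Geometry, Killing Fields and the Scalar Pencil

In the proper-distance coordinate $\ell\in\mathbb R$, the metric of [8] is

$$ds^2=-N^2dt^2+d\ell^2+r^2\left[d\theta^2+\sin^2\theta\,(d\phi-aw\,dt)^2\right],\tag{1}$$

where

$$r^2=r_0^2+L^2\sinh^2\frac\ell L,\qquad w=\frac2{r^3},\qquad N=\cosh\frac\ell L+\epsilon qP_2(\cos\theta),\qquad q=\frac{8r_0^2(r^2-r_0^2)}{(r^2+r_0^2)^2}.\tag{2}$$

A subscript $e$ on a function denotes its value on the equator. Define

$$v=\frac N{r\sin\theta},\qquad v_0=\frac1{r_0},\qquad w_0=\frac2{r_0^3},\qquad \beta=w_0-w,\qquad a_e=\frac{r_0^2}2 .\tag{3}$$

The profile obeys $0\le q\le\min\{1,\ 2(1-r_0^2/r^2),\ 8r_0^2/r^2\}$. Therefore $N\ge N_e\ge\max\{\frac12\cosh(\ell/L),\,r_0^2/r^2\}$. The functions $N$, $r$ and $\cosh(\ell/L)$ are mutually comparable, and

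$$v\ge v_e\ge a_ew,\qquad v_*:=\inf v>0 .\tag{4}$$

The Killing field $\partial_t+\sigma\partial_\phi$ is causal exactly where $|\sigma-aw|\le v$. The first two inequalities in (4) are equalities on the equator of the throat. Hence $\partial_t$ has an ergoregion if and only if $|a|>a_e$.

Take $a\ge0$. Causality on the equator of the throat requires $\sigma\ge aw_0-v_0$. For this extreme choice of $\sigma$, the relevant quantity is

$$W_a:=v^2-(a\beta-v_0)^2=\big[v-a_ew+(a-a_e)\beta\big]\,\big[v+v_0-a\beta\big].\tag{5}$$

Causality elsewhere on the equator requires $\sigma\le aw+v_e$. The two requirements are compatible only if $a\le a_c$, where

$$\boxed{a_c=\inf_{\ell>0}\alpha(\ell),\qquad \alpha=\frac{v_e+v_0}{\beta}.}\tag{6}$$

Note that $a_c\ge a_e+v_*/w_0>a_e$. Both factors in (5) are nonnegative at $a=a_c$, so $\sigma_c=a_cw_0-v_0$ gives an everywhere causal field. By scaling, $\sigma=(a/a_c)\sigma_c$ does the same for $|a|\le a_c$. Thus an everywhere causal field of this form exists if and only if $|a|\le a_c$.

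If $r_0\le L$ and $\epsilon\le1/4$, then $\cosh(\ell/L)\ge r/L$ and $v_e\ge 1/L-a_ew$. Since $\alpha(\infty)=(1/L+v_0)/w_0\ge a_e$, this gives $v_e+v_0\ge\alpha(\infty)\beta$. Hence

$$\boxed{a_c=\frac{r_0^2}2\left(1+\frac{r_0}L\right)\qquad(r_0\le L,\ \epsilon\le\tfrac14).}\tag{7}$$

For the values $r_0=1$, $L=5$, $\epsilon=0.2$ used in [8], we have $a_e=0.5$ and $a_c=0.6$. The bound used there is $0.45$.

We now consider solutions $e^{-i\omega t+im\phi}u(\ell,\theta)$ of $(\Box-\mu^2)\Phi=0$, treating both throat parities together. Integrals without a displayed measure use $r^2N^{-1}\sin\theta\,d\ell\,d\theta$, and $\mathcal H$ is the corresponding $L^2$ space. Let $D$ be the differential expression associated with

$$d[u]=\int N^2\left(|u_\ell|^2+r^{-2}|u_\theta|^2+\mu^2|u|^2\right).\tag{8}$$

The field equation is $K_mu=(\omega-maw)^2u$, where $K_m=D+m^2v^2$. We use the Friedrichs extension from smooth compactly supported functions on $\mathbb R\times S^2$, which imposes the normalizable falloff at both ends. For $m\ge1$, put $h=1/m$, $\omega=m\sigma$ and $K=h^2K_m$. The equation becomes

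$$P(\sigma,a)u=0,\qquad P=K-F^2,\qquad F=\sigma-aw=X+iY,\tag{9}$$

with $X$ and $Y$ real functions of $\ell$. The constants $c,C>0$ below are independent of $h$.

We need a rough eigenvalue count. Write $k=\cosh(\ell/L)$. Integrating the inequality $(k^2\sinh(\ell/L))'\ge k^3/L$ against $|u|^2$ by parts gives

$$\int k^3|u|^2\,d\ell\le4L^2\int k^3|u_\ell|^2\,d\ell .\tag{10}$$

In particular, $d[u]\ge c\|u\|^2$. In terms of $k^{1/2}u$, the form of $K_m$ dominates a fixed multiple of the form of $-\partial_\ell^2+\ell^2-\Delta_{S^2}$ in sector $m$, and the two $L^2$ norms are comparable. By the min-max principle, $K_m$ has compact resolvent and

$$\#\{\text{eigenvalues of }K_m\text{ below }\Lambda\}\le C\Lambda^{3/2}.\tag{11}$$

Thus $PK^{-1}$ is the identity plus a compact operator, holomorphic in $(\sigma,a)$. It is invertible for large imaginary $\sigma$, so the frequencies are discrete. For real $a$ they are symmetric under complex conjugation, so a non-real frequency always yields a growing mode.

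We use two standard results.

*Stability of multiplicity* [17]. For such holomorphic Fredholm families, the total algebraic multiplicity inside a contour is unchanged by continuous deformations that preserve invertibility on the contour. Simple eigenvalues depend holomorphically on holomorphic parameters. In particular, each $U_m$ is open.

*Harmonic approximation* [18,19]. Suppose that $W\ge0$ has a single zero, is smooth with nondegenerate Hessian there, and is bounded away from zero outside every neighborhood of it. Then the $j$th eigenvalue of $h^2D+W$ is $he_j+o(h)$, where $0<e_1<e_2\le\cdots$ are the levels of the local harmonic oscillator. The proof is by localization at the zero, so the axis, the ends and any Dirichlet walls away from the zero play no role.

## 3. Normal Modes and Channel Convergence up to the Threshold

Let $|a|\le a_c$, and choose $\sigma_*$ with $|\sigma_*-aw|\le v$. For any $m\in\mathbb Z$, put $F_*=m(\sigma_*-aw)$ and $A=K_m-F_*^2$. Then $\langle u,Au\rangle\ge d[u]\ge c\|u\|^2$.

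Write $\Phi=e^{im(\phi-\sigma_*t)}\Psi$ and $Z=(A^{1/2}\Psi,\,i\Psi_t)$. The field equation becomes

$$i\partial_tZ=\begin{pmatrix}0&A^{1/2}\\A^{1/2}&-2F_*\end{pmatrix}Z .\tag{12}$$

Since $F_*$ is bounded, this matrix is self-adjoint with compact resolvent. Its eigenvalues are the numbers $\lambda=\omega-m\sigma_*$. They are real, and the modes form an orthogonal basis in the conserved norm

$$\boxed{\|Z\|^2=\|\Psi_t\|^2+\langle\Psi,A\Psi\rangle\ge\|\Psi_t\|^2+d[\Psi].}\tag{13}$$

For truncations, write the mode equation as $Au=\lambda(2F_*u+y)$, $y=\lambda u$. The numbers $1/\lambda$ are then the eigenvalues of the form $2\langle u,F_*u\rangle+2\operatorname{Re}\langle u,y\rangle$ relative to the positive form $\langle u,Au\rangle+\|y\|^2$. The first form is compact relative to the second.

Restricting both $u$ and $y$ to a subspace of the form domain gives exactly the Galerkin pencil. Its frequencies are therefore real. By the Rayleigh–Ritz principle, along nested subspaces with dense union, the $j$th frequency above $m\sigma_*$ decreases to its exact value. Those below $m\sigma_*$ increase to theirs. This proves (A), and it explains why every eigenvalue computed in [8] was real.

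## 4. Growth Rates and Total Width of the Unstable Windows

### 4.1 Weighted Identities and Separation of Charges

In this subsection $\sigma$ and $a$ range over bounded subsets of $\mathbb C$. Let $Pu=0$, and let $g(\ell)$ be real, bounded and Lipschitz, with $Ng'$ bounded. Following Agmon [20], take the real and imaginary parts of $\langle g^2u,Pu\rangle=0$:

$$h^2d[gu]+\int(v^2-X^2+Y^2)g^2|u|^2=\|hNg'u\|^2,\tag{14}$$

$$\int XYg^2|u|^2=h^2\operatorname{Im}\int N^2g'\,\bar u\,(gu)_\ell .\tag{15}$$

The right side of (15) is at most $\|hNg'u\|\,h\,d[gu]^{1/2}$ in modulus. If $XY$ has one sign on the support of $g$, then for every $\gamma\ge0$,

$$\int\big(v^2-X^2+2\gamma|XY|\big)g^2|u|^2\le(1+\gamma^2)\|hNg'u\|^2 .\tag{16}$$

Normalize $\|u\|=1$ and define the charge $Q=\int X|u|^2$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes below $v_*/8$ and equals one above $v_*/4$. Set $\chi_\pm=\chi(\pm X)$.

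Apply (14) with $g=\exp[c_0(v_*/2-|X|)_+/h]$. Since $Nw'$ is bounded, a small fixed $c_0$ ensures $|hNg'|\le v_*g/2$. On the set $|X|<v_*/2$ we have $v^2-X^2\ge3v_*^2/4$, and off it $g=1$. Therefore

$$h^2d[gu]+\frac{v_*^2}2\int_{|X|<v_*/2}g^2|u|^2\le\sup X^2 .$$

It follows that $u$ and $hNu_\ell$ have norm $O(e^{-c/h})$ on the set $|X|\le v_*/4$. The commutator $[K,\chi_\pm]$ is supported there, and $N^2w'$ and $N^2w''$ are bounded.

If $Q\le0$, the mass of $u$ in $X>v_*/4$ is at most a constant times its mass in $X<-v_*/4$, up to an exponentially small error. The case $Q\ge0$ is symmetric. Thus, for small $h$,

$$\boxed{\|[K,\chi_\pm]u\|\le Ce^{-c/h},\qquad \|\chi_\pm u\|\ge c\quad\text{if }\pm Q\ge0.}\tag{17}$$

The same proof gives the statements for $\chi_-$ when $w$ is replaced by $\max(w,\text{const})$, provided the replacement has no effect near the support of $\chi_-$. The estimates are uniform in the constant.

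### 4.2 Counting Resonances

Let $a_c<a\le a_1$, and let $\sigma$ be a non-real frequency. Then $Y$ is a nonzero constant, and (15) with $g=1$ gives $Q=0$. Hence $\tau:=\operatorname{Re}\sigma/a=\int w|u|^2$ lies in $[0,w_0]$, and (14) gives $|Y|\le a_1w_0$. In particular, each sector has finitely many growing modes.

Both signs in (17) now apply. We have $P\chi_+u=[K,\chi_+]u$ and

$$\operatorname{Im}\langle\chi_+u,P\chi_+u\rangle=-2Y\int X\chi_+^2|u|^2 .$$

Since $X\ge v_*/8$ on the support of $\chi_+$, we obtain

$$\boxed{|\operatorname{Im}\omega|=m|Y|\le Ce^{-cm}.}\tag{18}$$

Introduce the self-adjoint operators

$$P_\pm(\tau,a)=K-a^2(\tau-w)_\pm^2,$$

where $z_\pm=\max(\pm z,0)$. Denote their ordered eigenvalues by $\lambda_j^\pm(\tau,a)$. By (17) and (18), $\|P_\pm\chi_\pm u\|\le\eta\|\chi_\pm u\|$ with $\eta=Ce^{-cm}$. There are consequently indices $j,j'$ such that

$$|\lambda_j^+(\tau,a)|\le\eta,\qquad|\lambda_{j'}^-(\tau,a)|\le\eta .$$

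By (11), $j,j'\le Cm^3$.

Fix $j,j'$, and suppose these inequalities hold at both $(\tau,a)$ and $(\tau',a')$, with $a<a'$. Put $\varrho=(a'/a)^2$. If $\tau'\ge\tau$, then $K\ge v_*^2$ gives

$$P_+(\tau',a')\le P_+(\tau,a')=\varrho P_+(\tau,a)-(\varrho-1)K\le\varrho P_+(\tau,a)-(\varrho-1)v_*^2 .$$

If $\tau'\le\tau$, the same chain holds for $P_-$. In either case, min-max yields $(\varrho-1)v_*^2\le(1+\varrho)\eta$.

Each pair of indices therefore accounts for a set of rotations of diameter at most $C\eta$. There are at most $Cm^6$ pairs, so after decreasing $c$,

$$\boxed{|U_m\cap[0,a_1]|\le Ce^{-cm}.}\tag{19}$$

Enlarging $C$ makes (18) and (19) valid for the finitely many small $m$ as well.

### 4.3 Behavior near the Threshold

Let $a=a_c+\delta$ and $\sigma=\sigma_c$, so that $F=a_c\beta-v_0-\delta w$. Fix a slab $|\ell|\le\ell_s$ on which $a_c\beta\le v_0$. By (5), $v^2-F^2\ge c\ell^2-C\delta$ in the slab. Outside it, for small $\delta$,

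$$v-F\ge0,\qquad v+F\ge(a_c-a_e)\beta-\delta w_0\ge0 .$$

The oscillator inequality

$$\int_{-\ell_s}^{\ell_s}\left(h^2|f'|^2+\ell^2|f|^2\right)d\ell\ge ch\int_{-\ell_s}^{\ell_s}|f|^2d\ell\qquad(0<h\le1)$$

now shows that $P(\sigma_c,a)\ge0$ whenever $\delta\le ch$.

For any mode $u$, the function $\sigma\mapsto\langle u,P(\sigma,a)u\rangle$ is a real quadratic with negative leading coefficient. If it is nonnegative at $\sigma_c$, its roots are real. Hence

$$U_m\cap[0,\,a_c+c/m]=\emptyset .\tag{20}$$

Summing (19) over $m\ge c/\delta$ gives

$$\boxed{|U\cap[a_c,a_c+\delta]|\le Ce^{-c/\delta}.}\tag{21}$$

This completes the proof of (B).

## 5. Density of the Unstable Windows

Suppose, contrary to (C), that an open interval $I\subset(a_c,\infty)$ is disjoint from $U_m$ for infinitely many $m$. All limits $h\to0$ in this section are taken along those $m$.

We first show that the lowest throat mode then continues holomorphically to a fixed disc of complex rotations. At complex rotation its tail is damped beyond the barrier. At real rotation, positivity bounds the tail from below. These two facts will contradict subharmonicity.

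### 5.1 The Tunnelling Barrier

By Sard's theorem, we may choose $a_0\in I$ that is not a critical value of $\alpha$. Since $\alpha\to\infty$ as $\ell\to0$, the equation $\alpha(\ell)=a_0$ has a least positive solution $\ell_0$, and $\alpha'(\ell_0)<0$. For real $x$ near $a_0$, the least solution $\ell_*(x)$ of $\alpha=x$ is smooth, with $\ell_*'<0$.

By (5), $W_x$ is positive in $|\ell|<\ell_*(x)$ except at the point $o=(0,\pi/2)$. That zero is nondegenerate, because the first factor of (5) is at least $v_e(1/\sin\theta-1)+(x-a_e)\beta$.

For $0\le\ell\le\ell_*(x)$, define $p(\ell,x)=\sqrt{W_x}/N$ evaluated on the equator. Set $p=0$ for larger $\ell$, and put

$$S(\ell,x)=\int_0^\ell p(\ell',x)\,d\ell',\qquad S_*(x)=S(\ell_*(x),x).\tag{22}$$

In the barrier, $p^2=\ell^2(\ell_*-\ell)G$ with $G$ smooth and positive. Rescaling $\ell$ by $\ell_*(x)$ shows that $S_*$ is smooth. Also,

$$S(\ell_0,x)\ge S_*(x)-C(a_0-x)_+^{3/2}.\tag{23}$$

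Finally, $W_x/N^2=(r\sin\theta)^{-2}-(x\beta-v_0)^2/N^2$ is smallest on the equator, because $N\ge N_e$. Thus $W_x\ge N^2p(|\ell|,x)^2$ throughout the barrier. This inequality takes the place of separability.

### 5.2 Holomorphic Continuation of the Throat Mode

Let $\mathbb D=\{|a-a_0|<\rho_0\}$, with $\rho_0$ small and independent of $h$, and with $\mathbb D\cap\mathbb R\subset I$. Let $\mathbb D_+$ be its open upper half. Write $a=x+iy$, and parametrize the frequency by

$$\sigma=aw_0-v_0-\frac{h\nu}{2v_0}.\tag{24}$$

For $v_0/a_0\le s\le w_0$, let $P_s$ be the pencil obtained by replacing $\beta$ with $\min(\beta,s)$. Then $P_{w_0}=P$. Denote the other endpoint by $\widetilde P$, and its truncated function by $\tilde\beta$.

**The one-well problem.** The operator $T=K-(a_0\tilde\beta-v_0)^2$ has a single well, at $o$. Its eigenvalues are $he_j+o(h)$, and $T\ge c(\tilde\beta+h)$. Let $\psi_0>0$ be its normalized ground state. Since $\int\tilde\beta\psi_0^2=O(h)$, the norm of $\psi_0$ outside any fixed slab around the throat is $O(h^{1/2})$.

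Let $B=\{|\nu-e_1|<(e_2-e_1)/2\}$. For $a\in\mathbb D$ and $\nu\in\overline B$, expanding the square gives $\widetilde P=T-h\nu+R$ with $|R|\le C(\rho_0+h)(\tilde\beta+h)$. Hence, in operator norm,

$$T^{-1/2}\widetilde P\,T^{-1/2}=1-h\nu T^{-1}+O(\rho_0+h).\tag{25}$$

The operator $1-h\nu T^{-1}$ has a uniformly bounded inverse for $\nu\in\partial B$. On $\psi_0^\perp$, this holds for all $\nu\in\overline B$. For small $\rho_0$ and $h$, the pencil $\widetilde P$ therefore has exactly one eigenvalue in $B$, counted with multiplicity.

**Modes of nonpositive charge.** We claim that

$$P_su=0,\quad\|u\|=1,\quad\nu\in\overline B,\quad Q\le0\qquad\Longrightarrow\qquad\nu\notin\partial B,\quad|\langle\psi_0,u\rangle|\ge c .\tag{26}$$

On the support of $\chi_-$ we have $\beta<v_0/a_0$, so $P_s$ and $\widetilde P$ agree there. By (17), $\|\chi_-u\|\ge c$ and $\widetilde P\chi_-u=O(e^{-c/h})$. For $f=T^{1/2}\chi_-u$, Equation (25) then gives

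$$\|(1-h\nu T^{-1})f\|\le C(\rho_0+h)\|f\| .$$

This excludes $\nu\in\partial B$. It also shows that the component of $f$ orthogonal to $\psi_0$ is no larger than the component along $\psi_0$. Applying $T^{-1/2}$ preserves that comparison, so $|\langle\psi_0,\chi_-u\rangle|\ge\|\chi_-u\|/\sqrt2$. Since $\chi_-=1$ in a fixed slab around the throat, (26) follows.

**Counting in the upper half-disc.** We classify modes by their behavior at complex parameter, as in Krein's theory [12]. Pointwise, $xY-yX=\operatorname{Im}(\bar a\sigma)$. Multiply by $X|u|^2$, integrate, and use (15) with $g=1$:

$$\operatorname{Im}(\bar a\sigma)\,Q=-y\int X^2|u|^2 .\tag{27}$$

The integral is positive by (14). For $y>0$, every mode therefore has $\operatorname{Im}(\bar a\sigma)\ne0$, and $Q<0$ exactly when $\operatorname{Im}(\bar a\sigma)>0$.

At $a=a_0+i\rho_0/2$, Equation (24) gives $\operatorname{Im}(\bar a\sigma)=v_0\rho_0/2+O(h)>0$ throughout $\overline B$. By (26), no eigenvalue of $P_s$ meets $\partial B$ as $s$ varies. So $P$ has exactly one eigenvalue in $B$ at this rotation, and its charge is negative.

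Now vary $a$ in $\mathbb D_+$. By (27), no eigenvalue changes the sign of its charge. By (26), none of negative charge meets $\partial B$. There is thus exactly one such eigenvalue $\nu(a)\in B$ for every $a\in\mathbb D_+$. It is simple and holomorphic in $a$. Normalize its eigenfunction by $\langle\psi_0,u(a)\rangle=1$. Then (26) gives $\|u(a)\|\le C$.

**Crossing the real axis.** Here we use the assumption on $I$. As $a$ approaches a real point of $\mathbb D$, every limit point of $\nu(a)$ is an eigenvalue at that rotation, and is therefore real. Hence $\operatorname{Im}\nu\to0$, and Schwarz reflection extends $\nu$ holomorphically to $\mathbb D$.

Let $P_a$ denote the pencil evaluated at $\nu(a)$, and set $M_a=P_a+\psi_0\langle\psi_0,\cdot\rangle$. This operator is invertible for $a\in\mathbb D_+$. To see this, suppose $M_af=0$. Since $P_a$ is complex symmetric, integrating against $u(a)$ without conjugation gives $\langle\psi_0,f\rangle=0$. Then $f\in\ker P_a=\mathbb Cu(a)$, so $f=0$.

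Consequently $u(a)=M_a^{-1}\psi_0$, which extends meromorphically to $\mathbb D$ by the analytic Fredholm theorem. It satisfies $u(\bar a)=\overline{u(a)}$ and is bounded off the real axis, so it has no poles. We have obtained holomorphic functions on all of $\mathbb D$ with

$$\boxed{P_au(a)=0,\qquad\nu(a)\in\overline B,\qquad\langle\psi_0,u(a)\rangle=1,\qquad\|u(a)\|\le C.}\tag{28}$$

Write $n(\ell')$ for the norm of $u(a)$ on $|\ell|\ge\ell'$.

### 5.3 Upper Bounds at Complex Rotation

Fix $a\in\mathbb D$ with $y\ne0$. Prefactors in this subsection may depend on $a$. We have

$$X=x\beta-v_0+O(h),\qquad Y=y\beta+O(h).$$

Let $\ell'<\ell''$, with $x\beta(\ell')>v_0$. This condition holds for $\ell'$ near or beyond $\ell_*(x)$. On $|\ell|\ge\ell'$, the product $XY$ has one sign and is bounded away from zero for small $h$. Apply (16) with large $\gamma$ and a weight that rises from $0$ at $|\ell|=\ell'$ to $1$ at $|\ell|=\ell''$. This gives

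$$n(\ell'')\le Ch\,\|u\|_{\ell'<|\ell|<\ell''}.\tag{29}$$

Next fix a small $\eta>0$ and use (14) with

$$g=\exp\!\big[(1-\eta)\,S(\min(|\ell|,\ell_*-2\eta),x)/h\big].$$

In the barrier, $(hNg')^2\le(1-\eta)^2W_xg^2$, while $v^2-X^2=W_x+O(h)$. For small $h$ it follows that

$$c_\eta\|gu\|^2_{\eta\le|\ell|\le\ell_*-\eta}\le Cg(\eta)^2+Cg(\ell_*)^2\,n(\ell_*-\eta)^2 .$$

The weight is constant beyond $\ell_*-2\eta$, so (29) absorbs the last term into the left side. Thus $\|gu\|\le Cg(\eta)$. Letting $h\to0$ and then $\eta\to0$ gives, for every $\ell>0$,

$$\limsup h\log n(\ell)\le-S(\ell,x).\tag{30}$$

There is additional damping past the turning point. Let $\rho$ be small, and suppose that

$$\rho\le x-a_0\le2\rho,\qquad\rho/2\le|y|\le\rho .$$

The interval $J=[\ell_*(x),\ell_0]$ has length comparable to $\rho$. For $|\ell|\in J$ and small $h$, we have $v^2-X^2\ge-C\rho$ and $|XY|\ge c\rho$, with constants independent of $a$ and $\rho$. A fixed $\gamma$ therefore makes the bracket in (16) at least $\rho$ there.

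Take $g=\exp[\kappa\operatorname{dist}(|\ell|,J^c)/h]-1$. Choose $\kappa=c\sqrt\rho$ so that $2(1+\gamma^2)\kappa^2N^2\le\rho/2$ for $|\ell|\in J$. Then (16) gives

$$\rho\|gu\|^2\le\frac\rho2\left(\|gu\|^2+n(\ell_*)^2\right).$$

On the middle third of $J$, the norm of $u$ is consequently at most $2e^{-c\rho^{3/2}/h}n(\ell_*)$. Applying (29) across that middle third, and then (30), yields

$$\limsup h\log n(\ell_0)\le-S_*(x)-c\rho^{3/2},\tag{31}$$

with $c$ independent of $a$ and $\rho$.

### 5.4 Lower Bound at Real Rotation

Now fix a real $a=x<a_0$ in $\mathbb D$, and choose $\ell_0<\ell_1<\ell_2<\ell_*(x)$. Let $P^{\rm Dir}$ be the self-adjoint operator $P_x$ on $|\ell|<\ell_2$ with Dirichlet walls. Its potential is $W_x-h\nu+O(h\beta+h^2)$, and $W_x\ge c\beta$ in this region.

By the harmonic approximation, the lowest eigenvalue of $P^{\rm Dir}$ is $O(h)$. Its second eigenvalue is at least $ch$, because $\nu\le(e_1+e_2)/2$ and the oscillator levels depend continuously on $x$. Let $\psi>0$ be its normalized ground state.

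Choose a smooth cutoff $\zeta$ that equals one on a neighborhood of $|\ell|\le\ell_0$ and vanishes for $|\ell|\ge\ell_1$. Equation (14), with a weight supported in $|\ell|>\ell_0$, gives

$$\|P^{\rm Dir}\zeta u\|=\|[K,\zeta]u\|\le Ch\,n(\ell_0).$$

The spectral gap then implies $\zeta u=b\psi+O(n(\ell_0))$ for some number $b$. Also $\|\zeta u\|\ge c$, by (28) and the concentration of $\psi_0$.

So either $n(\ell_0)$ exceeds a fixed positive constant, or $|b|\ge c$. In the second case we restrict to $\ell_1<|\ell|<\ell_2$, where $\zeta u=0$. In both cases,

$$n(\ell_0)\ge c\,\|\psi\|_{\ell_1<|\ell|<\ell_2}.$$

It remains to bound $\psi$ from below. The estimate is of the type proved by Simon [21], and we give a direct argument.

Put $f_h=-h\log\psi$. After lengths are rescaled by $h$, the equation for $\psi$ is locally uniformly elliptic with bounded coefficients. Harnack's inequality and the interior gradient estimate [22] bound $|\nabla f_h|$ uniformly on compact sets away from the axis and the walls. Since $\int W_x\psi^2=O(h)$, the unit mass of $\psi$ concentrates at $o$. Together with the gradient bound, this forces $f_h(o)\to0$.

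Every subsequence therefore has a further subsequence converging locally uniformly to a Lipschitz function $f$ with $f(o)=0$. The equation for $\psi$ reads

$$N^2\big[(\partial_\ell f_h)^2+r^{-2}(\partial_\theta f_h)^2\big]=W_x-hD_0f_h+O(h),$$

where $D_0$ is $D$ without its mass term. The term $hD_0f_h$ tends to zero as a distribution. Weak lower semicontinuity gives $N^2f_\ell^2\le W_x$ almost everywhere.

Integrate this in $\ell$ for almost every $\theta$, and let $\theta\to\pi/2$. We obtain $f(\ell,\pi/2)\le S(\ell,x)\le S_*(x)$ for $0<\ell<\ell_2$. Since $f$ is continuous and the convergence is locally uniform,

$$\liminf h\log n(\ell_0)\ge-S_*(x).\tag{32}$$

### 5.5 Contradiction with Subharmonicity

Put $z=a-a_0$ and define

$$\Theta_h(z)=h\log n(\ell_0)+S_*(a_0)+S_*'(a_0)\operatorname{Re}z .$$

The logarithm of the norm of a holomorphic vector-valued function is subharmonic. By (28), the $\Theta_h$ are therefore subharmonic and uniformly bounded above. Since $S_*$ is smooth, Equations (23) and (30)–(32) give

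$$\begin{aligned}
\limsup\Theta_h(z)&\le C(\operatorname{Re}z)^2+C(-\operatorname{Re}z)_+^{3/2} &&(\operatorname{Im}z\ne0),\\
\limsup\Theta_h(z)&\le C\rho^2-c\rho^{3/2} &&(\rho\le\operatorname{Re}z\le2\rho,\ \ \rho/2\le|\operatorname{Im}z|\le\rho),\\
\liminf\Theta_h(-\delta)&\ge-C\delta^2 &&(\delta>0).
\end{aligned}$$

For $\delta\le\rho/2$, consider the square

$$-2\delta<\operatorname{Re}z<2\rho-2\delta,\qquad|\operatorname{Im}z|<\rho .$$

The point $-\delta$ lies at distance $\delta$ from the midpoint of its left side. Seen from that point, the other three sides have harmonic measure at most $C\delta/\rho$. The part of the right side with $|\operatorname{Im}z|\ge\rho/2$ has harmonic measure at least $c\delta/\rho$. Both bounds follow by scaling to a fixed square, where these harmonic measures vanish on the left side and have nonzero normal derivative at its midpoint, by Hopf's lemma.

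Bound $\Theta_h(-\delta)$ by its boundary average and apply Fatou's lemma. The two real boundary points have measure zero. The result is

$$-C\delta^2\le C\delta^{3/2}+C\delta\rho-c\,\delta\rho^{1/2}.\tag{33}$$

Dividing by $\delta$ and letting $\delta\to0$ gives $c\rho^{1/2}\le C\rho$. This is false for small $\rho$. We conclude that, for every open interval $I\subset(a_c,\infty)$,

$$\boxed{U_m\cap I\ne\emptyset\quad\text{for all sufficiently large }m.}\tag{34}$$

Each $U_m$ is open, so (C) follows.

## 6. Discussion and Conclusions

The first question concerned the range of real spectrum. The ergoregion appears at $a_e=r_0^2/2$, but the spectrum stays real up to $a_c>a_e$. By (34), $a_c=\inf U$, so no larger interval is possible. For the parameters of [8], the numerical evidence for $m=1$ and $a<0.45$ becomes a proof for all $m$ and $|a|\le0.6$, and $0.6$ is optimal.

The second and third questions concerned faster rotation. By (21) and (34), the mode-stable set $[a_c,\infty)\setminus U$ is closed and nowhere dense, has positive measure, and has one-sided Lebesgue density one at $a_c$. An everywhere causal Killing field is thus not necessary for mode stability. It is necessary for mode stability that persists under all small changes of rotation.

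The two usual notions of a typical rotation disagree. Each set $\bigcup_{m\ge M}U_m$ is open and dense in $(a_c,\infty)$. By Baire's theorem, a residual set of rotations above $a_c$ has infinitely many unstable sectors. By (19) and the Borel–Cantelli lemma, almost every rotation has only finitely many unstable sectors, and hence finitely many growing modes.

Equations (18) and (20) also show that, at $a=a_c+\delta$, instability requires $m\ge c/\delta$ and has growth rate at most $Ce^{-c/\delta}$. A numerical scan at a few values of $m$ could easily miss it.

Several limitations remain. The field is a probe with $\mu^2\ge0$, and nothing is proved about perturbations of the metric or its supporting matter. Above $a_c$, mode stability means the absence of exponentially growing modes, and we have not proved that all solutions are bounded. The density argument neither locates individual windows nor bounds their widths from below. Whether mode-stable rotations exist for arbitrarily large $a$ is left open.

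## References

1. J. L. Friedman, *Commun. Math. Phys.* **63**, 243 (1978).
2. G. Moschidis, *Commun. Math. Phys.* **358**, 437 (2018).
3. S. W. Hawking and H. S. Reall, *Phys. Rev. D* **61**, 024014 (2000).
4. D. Dold, "Unstable mode solutions to the Klein-Gordon equation in Kerr-anti-de Sitter spacetimes," arXiv:1509.04971.
5. S. R. Green, S. Hollands, A. Ishibashi and R. M. Wald, "Superradiant instabilities of asymptotically anti-de Sitter black holes," arXiv:1512.02644.
6. O. Graf, "Stationary gravitational modes on Kerr-anti-de Sitter spacetimes," arXiv:2506.18524.
7. G. T. Horowitz and J. E. Santos, "Geons and the instability of anti-de Sitter spacetime," arXiv:1408.5906.
8. R. Radhakrishnan, W. Julius and G. Cleaver, "Coupled-channel spectral theory for a non-separable geometry: Normal modes and two-boundary response in the rotating AdS-Teo wormhole," arXiv:2602.13923.
9. E. Teo, *Phys. Rev. D* **58**, 024014 (1998).
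10. M. Sukaiti, D. Batic and D. Dutykh, "Scalar quasinormal modes of the exact spinning Morris–Thorne wormhole," arXiv:2611.12838.
11. L. I. Schiff, H. Snyder and J. Weinberg, *Phys. Rev.* **57**, 315 (1940).
12. V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, 1975).
13. L. Giacomelli and I. Carusotto, "Ergoregion instabilities in rotating two-dimensional Bose–Einstein condensates," arXiv:1905.02447.
14. N. Comins and B. F. Schutz, *Proc. R. Soc. Lond. A* **364**, 211 (1978).
15. M. Dalla Venezia and A. Martinez, "Widths of highly excited shape resonances," arXiv:1603.06791.
16. C. Kehle, "Diophantine approximation as Cosmic Censor for Kerr-AdS black holes," arXiv:2007.12614.
17. I. C. Gohberg and E. I. Sigal, *Math. USSR Sb.* **13**, 603 (1971).
18. B. Simon, *Ann. Inst. H. Poincaré A* **38**, 295 (1983).
19. B. Helffer and J. Sjöstrand, *Commun. Partial Differ. Equ.* **9**, 337 (1984).
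20. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
21. B. Simon, *Ann. of Math.* **120**, 89 (1984).
22. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).
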